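# Cycles Outside the Period-Doubling Cascade in Fractional Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maps with power-law memory have no periodic orbits other than fixed points, but their trajectories can approach cycles. Edelman derived equations that the limiting cycles must satisfy, and conjectured that real solutions of period $2^n$ first appear at the $n$-th period doubling. For fractional difference maps of small order $\alpha$, we give a test that decides which solutions are sinks. For the fractional and fractional difference logistic maps of every order $0<\alpha<1$, we give an explicit threshold beyond which the equations have real solutions of all large periods and the maps have chaotic trajectories. For the difference map with $\alpha\le1/3$, this threshold precedes the third period doubling, so the conjecture is false. We also prove that, for a residual set of parameters $K\in[2.679,5]$, the number of coexisting sinks of this map tends to infinity as $\alpha\to0$.

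## 1 Introduction

Memory that fades as a power of time is a common ingredient of models of adaptation, viscoelastic tissue and economic growth (see the references in [1]). In discrete time it leads to fractional and fractional difference maps. Their logistic versions serve as the test case for nonlinear phenomena, as the ordinary logistic map does in dynamics without memory.

In these maps, asymptotic cycles take the place of periodic orbits. Edelman [1] proved that, for $0<\alpha<1$, the points of an asymptotic $l$-cycle satisfy a system of $l$ equations. The system was later extended to all positive orders [2] and to several dimensions [3]. Equations for bifurcation points were added in [4], and closed forms for the coefficients in [5]. Bhalekar and Gade [6] analysed the linear stability of 2-cycles. For longer periods, these works do not determine when the equations have real solutions, or when a solution attracts trajectories.

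The first question is the subject of a conjecture in [1, Sec. 8]. Let $K_1<K_2<\dots$ be the period-doubling points, so that the $2^n$-cycle branches from the $2^{n-1}$-cycle at $K_n$. The conjecture says that for $K<K_n$ every real solution of the period $2^n$ equations has period $2^{n-1}$.

This is true for the ordinary logistic map, which also has at most one attracting cycle by Singer's theorem [7]. Computed bifurcation diagrams of fractional maps depend on the initial condition [8,9], an effect that has been related to slow convergence at small orders [10].

In this paper we supplement the necessary conditions of [1] with existence and attraction results. For the fractional difference logistic map they give the following.

- For every $0<\alpha<1$ and $K\ge1+1.7^{1-\alpha}\,2.7^{\alpha}$, the cycle equations have real solutions of all large minimal periods, and the map has chaotic trajectories (Theorems 2 and 5).
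- The conjecture is false for every $0<\alpha\le1/3$ (Theorem 3).
- For small $\alpha$, arbitrarily many cycles can coexist, each attracting an interval of initial conditions (Theorems 1 and 4).

No simulations are used.

## 2 Fractional and fractional difference maps

For $0<\alpha<1$, both Caputo families considered in [1] have the form
$$x_n=x_0+\sum_{k=0}^{n-1}u_{n-k}\,g(x_k),\qquad g=-sG_K. \tag{1}$$
For fractional maps, $u_n=n^{\alpha-1}$ and $s=h^\alpha/\Gamma(\alpha)$. For fractional difference maps, $u_n=\Gamma(n+\alpha-1)/[\Gamma(\alpha)\Gamma(n)]$ and $s=h^\alpha$. We take $h=1$.

With $u_0=0$, the equations of [1] for an $l$-periodic limit $(p_n)$ read
$$p_{n+1}-p_n=\sum_{j\ge0}(u_{j+1}-u_j)g(p_{n-j}),\qquad \sum_{j=1}^lg(p_j)=0. \tag{2}$$

Both kernels are moment sequences: $u_n=\int_0^1t^{n-1}d\nu(t)$. The probability measure $\nu$ has density proportional to $(-\ln t)^{-\alpha}$ and $t^{\alpha-1}(1-t)^{-\alpha}$, respectively.

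We use Nevanlinna's representation [11]. An analytic function that maps the upper half-plane into the lower one, and behaves as $c/\zeta$ at infinity, is the Cauchy transform of a positive measure of mass $c$. This measure vanishes on intervals across which the function is analytic and real. It follows that
$$F(\zeta):=\Big(\sum_{n\ge1}u_n\zeta^{-n}\Big)^{-1}=\zeta-w_1-\int_0^1\frac{d\nu_1(t)}{\zeta-t}=\zeta-\sum_{k\ge1}w_k\zeta^{1-k}, \tag{3}$$
with $\nu_1\ge0$, $w_1=u_2$ and $w_2=u_3-u_2^2$. Since $\sum u_n=\infty$, we have $F(1)=0$, that is, $\sum w_k=1$. For difference maps, $F(\zeta)=\zeta(1-1/\zeta)^\alpha$, and $w_k$ is positive, decreasing and convex, with $w_1=\alpha$.

Multiplying generating functions by $F$ turns Eq. (1) into
$$x_{n+1}=g(x_n)+(Wx)_{n+1},\qquad (Wx)_n=\sum_{k\ge1}w_kx_{n-k}, \tag{4}$$
where $x_j=x_0$ for $j<0$.

Let $S$ be the shift, $(Sp)_n=p_{n+1}$. The identity $F(\zeta)\sum_j(u_{j+1}-u_j)\zeta^{-j}=\zeta-1$ extends to $|\zeta|=1$ by absolute convergence. Comparing Fourier modes shows that Eq. (2) is equivalent to
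$$F(S)p=g(p). \tag{5}$$
The last equation in (2) is the mode $\zeta=1$.

For the logistic families, $G_K(x)=x-Kx(1-x)$ with $K>1$. The substitution $y=sKx-a$ preserves the form of Eq. (1) and gives
$$g(y)=a^2-y^2,\qquad 2a=s(K-1). \tag{6}$$

## 3 Asymptotically periodic sinks for small $\alpha$

This section concerns difference maps with any $g\in C^1$. A bar denotes the mean over a period.

### 3.1 The limiting equations

On $l$-periodic sequences, $W$ has eigenvalues $1-(1-1/\zeta)^\alpha$ with $\zeta^l=1$. Hence $Wp\to\bar p$ as $\alpha\to0$, and Eq. (5) becomes $p_{n+1}=g(p_n)+\bar p$. A solution of this limit is a cycle of $f_c=g+c$ whose mean equals $c$. We call such a cycle *self-consistent*.

Put $\lambda_n=g'(p_n)$ and $\Lambda=\lambda_1\cdots\lambda_l$. If $\Lambda\ne1$, the cycle continues to a cycle $p(c')$ of $f_{c'}$ for $c'$ near $c$. Its derivative $b_n=\partial p_n/\partial c$ satisfies $b_{n+1}=\lambda_nb_n+1$. Set $\chi=\bar b$.

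By the rank-one determinant formula, the limiting equations have Jacobian determinant $(-1)^{l-1}(1-\Lambda)(1-\chi)$. If also $\chi\ne1$, the implicit function theorem gives a locally unique solution $p^\alpha\to p$ of Eq. (5).

Let $D_\alpha(\zeta)=\det[F(\zeta S)-\operatorname{diag}g'(p^\alpha)]$, taken on $l$-periodic sequences. A zero with $|\zeta|>1$ gives a solution of the variational equation that grows like $|\zeta|^n$. As $\alpha\to0$,
$$(-1)^{l-1}D_\alpha(\zeta)\to\zeta^l-\Lambda\quad(|\zeta|>1),\qquad (-1)^{l-1}D_\alpha(1)\to(1-\Lambda)(1-\chi).$$
Thus such a zero exists for small $\alpha$ if $|\Lambda|>1$, by Hurwitz's theorem. One also exists if $|\Lambda|<1$ and $\chi>1$, because $D_\alpha$ then changes sign on $[1,2]$.

### 3.2 A linear estimate uniform in $\alpha$

Suppose that $|\Lambda|<1$ and $\chi<1$. Let $e$ and $\varphi$ vanish before some time $T$ and satisfy
$$e_n=\lambda_{n-1}e_{n-1}+(We)_n+\varphi_n. \tag{7}$$
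Norms below are suprema over $n\le N$. Constants do not depend on $N$, $T$ or small $\alpha$.

Put $Z=We$. Monotonicity of $w_k$ gives $|Z_n-Z_{n-1}|\le2\alpha\|e\|$. The sequence $r=e-bZ$ satisfies
$$r_n=\lambda_{n-1}r_{n-1}-\lambda_{n-1}b_{n-1}(Z_n-Z_{n-1})+\varphi_n,$$
so $\|r\|\le C(\|\varphi\|+\alpha\|e\|)$. Moreover,
$$(1-\chi W)Z=Wr+W[(b-\chi)Z].$$
The sequence $b-\chi$ has bounded partial sums, and $k\mapsto w_kZ_{n-k}$ has total variation at most $4\alpha\|e\|$. Summation by parts therefore bounds the last term by $C\alpha\|e\|$.

The operator $(1-\chi W)^{-1}$ is bounded uniformly in small $\alpha$. For $0\le\chi<1$ this follows from the Neumann series. For $\chi<0$, write
$$(1-\chi W)^{-1}=\frac1{1-\chi}\sum_{k\ge0}\Big(\frac{|\chi|}{1+|\chi|}\Big)^k(1-S^{-1})^{k\alpha}$$
and use $\|(1-S^{-1})^\beta\|\le2^{\beta+1}$.

Altogether $\|e\|\le C(\|\varphi\|+\alpha\|e\|)$. For small $\alpha$ we conclude that
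$$\|e\|\le C_0\|\varphi\|,\qquad \limsup|e_n|\le C_0\limsup|\varphi_n|. \tag{8}$$
The second inequality follows from the first: the matrix of $\varphi\mapsto e$ has absolute row sums at most $C_0$, and it is unchanged when both indices are shifted by $l$.

### 3.3 Convergence of trajectories

Choose $\varepsilon>0$ so that $|g'(x)-\lambda_n|\le1/(2C_0)$ whenever $|x-p_n|\le2\varepsilon$. Suppose that $|x_0-c|<\delta$ and that $x_0$ lies in the basin of $p(x_0)$ under $f_{x_0}$.

For fixed $n$, Eq. (4) gives $x_n\to f_{x_0}^n(x_0)$ as $\alpha\to0$. After choosing the phase of $p$, we can therefore fix $T$ such that $|x_T-p^\alpha_T|\le C_1\delta$ for small $\alpha$. Here $C_1\ge2$ depends only on the cycle.

Put $e_n=x_n-p_n^\alpha$ for $n\ge T$, and $e_n=0$ before. Then Eq. (7) holds with $\varphi_T=e_T$ and, for $n>T$,
$$\varphi_n=\omega_ne_{n-1}+\sum_{j<T}w_{n-j}(x_j-p_j^\alpha).$$
For small $\alpha$ we have $|\omega_n|\le1/(2C_0)$ as long as $|e_{n-1}|\le\varepsilon$.

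To bound the sum, split
$$x_j-p^\alpha_j=(x_j-x_0)+(x_0-\bar p^\alpha)+(\bar p^\alpha-p_j^\alpha).$$
The first part has fewer than $T$ nonzero terms and contributes $O(\alpha)$. The third contributes $O(\alpha)$ by summation by parts. So the sum has modulus at most $2\delta$ for small $\alpha$. It also tends to zero as $n\to\infty$.

If $2C_0C_1\delta\le\varepsilon$, induction with Eq. (8) gives $|e_n|\le\varepsilon$ for all $n$. Then $\limsup|e_n|\le\frac12\limsup|e_n|$, so $e_n\to0$. The same $T$ works on a neighbourhood of $x_0$. We have proved the following.

**Theorem 1.** *Let $p$ be a self-consistent cycle with mean $c$, $|\Lambda|\ne1$ and $\chi\ne1$. For small $\alpha$, Eq. (2) for the difference map has a unique solution $p^\alpha$ near $p$.*

*(a) If $|\Lambda|>1$ or $\chi>1$, then $p^\alpha$ is linearly unstable.*

*(b) If $|\Lambda|<1$ and $\chi<1$, there is $\delta>0$ with the following property. Let $|x_0-c|<\delta$, and let $x_0$ lie in the basin of $p(x_0)$ under $f_{x_0}$. Then, for all sufficiently small $\alpha$, every trajectory of Eq. (1) starting near $x_0$ converges to the cycle $p^\alpha$.*

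## 4 Calculation of memory coefficients for the logistic families

We now allow both kernels and every $0<\alpha<1$. Separating the unstable direction of the fixed point $y=a$ will leave a memory term that is small at every order.

Parametrize $a$ by
$$2a=-F(-\rho)=\Big(\int\frac{d\nu(t)}{\rho+t}\Big)^{-1}.$$
This expression increases to infinity with $\rho$. The condition $\rho\ge1.7$, which we assume in this section and the next, is therefore equivalent to $K\ge K_H$, where
$$K_H=\begin{cases}1+1.7^{1-\alpha}\,2.7^\alpha&\text{for difference maps},\\[1mm] 1+\Gamma(\alpha)\big/\big|\sum_{n\ge1}n^{\alpha-1}(-1.7)^{-n}\big|&\text{for fractional maps}.\end{cases} \tag{9}$$

The function $1/(F+2a)$ is the Cauchy transform of a probability measure. Its only singularity outside $[0,1]$ is the pole at $-\rho$, with residue $\kappa=1/F'(-\rho)$. Hence
$$Q(\zeta):=\frac1{\kappa(F(\zeta)+2a)}=\frac1{\zeta+\rho}+\sum_{j\ge1}\gamma_j\zeta^{-j},\qquad\gamma_1\ge\gamma_2\ge\dots\ge0. \tag{10}$$
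Letting $\zeta\to\infty$ and $\zeta\to1$ gives
$$\gamma_1=F'(-\rho)-1,\qquad \sum_j\gamma_j=\frac{F'(-\rho)}{2a}-\frac1{1+\rho}.$$
Also $F'(-\rho)=(2a)^2\int(\rho+t)^{-2}d\nu\le2a/\rho$.

For fractional maps, Eq. (3) gives $\gamma_1\le w_2/\rho^2$. Here $w_2=3^{\alpha-1}-4^{\alpha-1}<0.086$, the maximum being attained where $(4/3)^{1-\alpha}=\ln4/\ln3$.

For difference maps, put $\ell=\ln(1+1/\rho)$, so that $\ell^2\le1/[\rho(\rho+1)]$. Hoeffding's lemma [12] for a two-valued random variable gives
$$1+\gamma_1=(1-\alpha)e^{\alpha\ell}+\alpha e^{-(1-\alpha)\ell}\le e^{\ell^2/8}.$$

In both cases we obtain
$$\gamma_1\le\frac{0.137}{\rho(\rho+1)}<0.03,\qquad\sum_j\gamma_j\le\frac1{\rho(\rho+1)}<0.218. \tag{11}$$

With $v=\kappa(p-a)$, Eq. (5) reads $v=-Q(S)v^2$. Define
$$\eta_n=\sum_{j\ge1}\gamma_jv_{n-j}^2,\qquad\xi_n=v_n+\eta_n,\qquad R_n=\xi_{n+1}+\rho\xi_n+v_n^2. \tag{12}$$
A periodic sequence solves the cycle equations exactly when all $R_n$ vanish.

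## 5 Cycles of all large periods

We construct cycles that stay near the fixed point except for well separated excursions. Without memory, this is the snap-back mechanism of Marotto [13]. Our argument is of Poincaré–Miranda type.

### 5.1 A constrained problem

Choose a set of *marks* in $\mathbb Z$ with gaps at least $L\ge4$. For each mark $k$ put
$$I_k=[-0.85,0],\qquad I_{k+1}=[0,\sqrt{\rho/3}],\qquad I_{k+2}=[-\rho-0.05,-\rho+0.2].$$
All other sites are called *quiet* and have $I_n=[-0.41,0.41]$. Put $s_n=-1$ at the sites $k+2$ and $s_n=1$ elsewhere.

A *constrained solution* is a fixed point of the map
$$v_n\mapsto\text{the point of }I_n\text{ nearest to }v_n-s_nR_n. \tag{13}$$
It satisfies
$$v_n>\min I_n\ \Rightarrow\ s_nR_n\le0,\qquad v_n<\max I_n\ \Rightarrow\ s_nR_n\ge0. \tag{14}$$
In particular, $R_n=0$ wherever $v_n$ is interior to $I_n$. We first show that, if there is at most one mark, every $v_n$ is interior.

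### 5.2 Before the excursion

Write $M_n=\sup_{j\le n}|v_j|$, $E_n=\sum_{j\le n}v_j^2$ and $\psi_n=\eta_{n+1}+\rho\eta_n$. By Eq. (11),
$$0\le\psi_n\le\min(M_n^2/1.7,\ 0.081E_n).$$
Since $R_n=v_{n+1}+v_n(\rho+v_n)+\psi_n$, at a quiet site we have
$$\begin{aligned}v_n>0&\ \Rightarrow\ v_n(1.7+v_n)\le-v_{n+1},\\ v_n<0&\ \Rightarrow\ |v_n|(1.7-|v_n|)\le v_{n+1}+\psi_n.\end{aligned} \tag{15}$$
If all sites up to $n$ are quiet, it follows that
$$1.04M_n\le M_n(1.7-1.59M_n)\le M_{n+1}. \tag{16}$$
With no marks, this forces $v=0$, which is interior.

Now let $0$ be the only mark. Eq. (15) gives $-0.08<v_{-1}<0.41$, and Eq. (16) gives $M_{-2}\le0.37$. Thus $v_n$ is interior for all $n<0$.

We also need a bound on $E_{-2}$. Suppose that $M_{-2}\le m$, $m\ge0.08$ and $m'(1.7+m')\ge m$. The first line of (15) gives $v_n\le m'$ for $n\le-2$. The second line then gives $M_{-3}\le m'$, since $M_{-3}>m'$ would imply $1.04M_{-3}\le m'$. By Eq. (16),
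$$E_{-2}\le m^2+\frac{m'^2}{1-(1.7-1.59m')^{-2}}.$$
The pair $(m,m')=(0.37,0.2)$ gives $E_{-2}<0.221$, so $\psi_n<0.018$ for $n\le-2$. Eq. (15) now yields $M_{-2}\le0.308$, and the pair $(0.308,0.166)$ gives $E_{-2}<0.15$.

Using Eq. (11) and the monotonicity of $\gamma_j$, we get
$$\begin{aligned}\eta_0&\le0.1681\gamma_1+0.15\gamma_2<0.0096,\\ \eta_1&\le0.7225\gamma_1+0.3181\gamma_2<0.0313,\\ \eta_2&\le\gamma_1(1.041+\rho/3)<0.05,\\ \gamma_1E_2&\le\gamma_1[1.041+\rho/3+(\rho+0.05)^2]\le1.02\gamma_1\rho(\rho+1)<0.14.\end{aligned} \tag{17}$$

### 5.3 After the excursion

Let $M=\sup_{n\ge3}|v_n|$ and $N=\sup_{n\ge3}\max(-\xi_n,0)$. For $n\ge3$ we have $\eta_n\le0.14+0.218M^2<0.18$.

If $\xi_n>0$, then $v_n>-0.18$, so $R_n\le0$ and $\xi_n\le N/\rho$. If $\xi_n<0$, then $v_n<0$, so $R_n\ge0$ and $\rho|\xi_n|\le N/\rho+M^2$. Hence
$$|\xi_n|\le N\le0.9M^2,\qquad M\le1.118M^2+0.14.$$
The last inequality fails on $[0.175,0.41]$. Therefore
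$$|v_n|<0.175,\qquad|\xi_n|<0.028\qquad(n\ge3). \tag{18}$$

### 5.4 The excursion

We use $R_n=\xi_{n+1}+\rho\eta_n+v_n(\rho+v_n)$. Each of the following cases contradicts Eq. (14).

- If $v_2=-\rho-0.05$, then $R_2\ge-0.028+0.05(\rho+0.05)>0$.
- If $v_2=-\rho+0.2$, then $R_2\le0.068-0.15\rho<0$.
- If $v_1=0$, then $R_1\le-\rho+0.25+0.032\rho<0$.
- If $v_1=\sqrt{\rho/3}$, then $R_1\ge-\rho-0.05+\rho/3+0.75\rho>0$.
- If $v_0=0$, then $R_0\ge v_1>0$.

It remains to exclude $v_0=-0.85$. In that case $R_0\ge0$ and $R_1=R_2=0$. Thus
$$\xi_1\ge\rho(0.85-\eta_0)-0.7225>0.706,\qquad v_1^2>0.454.$$
Put $X=-\xi_2=\rho\xi_1+v_1^2$. Then $X>1.65$ and
$$\xi_3=\rho X-(X+\eta_2)^2\le-X(X-\rho+2\eta_2). \tag{19}$$

The expression $X-\rho=\rho(\xi_1-1)+(\xi_1-\eta_1)^2$ increases with $\xi_1$. After the lower bound for $\xi_1$ is substituted, it also increases with $\rho\ge1.7$ at fixed $\eta_0,\eta_1$. Hence
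$$\begin{aligned}X-\rho&\ge-1.7(0.2775+1.7\eta_0)+(0.7225-1.7\eta_0-\eta_1)^2\\&\ge0.05025-5.3465\eta_0-1.445\eta_1.\end{aligned}$$
We also have $\eta_2\ge0.454\gamma_1+0.7225\gamma_2$. Together with Eq. (17), this gives
$$X-\rho+2\eta_2\ge0.05025-1.035\gamma_1+0.18\gamma_2>0.019.$$
Eq. (19) now yields $\xi_3<-0.031$, contradicting Eq. (18). So every $v_n$ is interior.

### 5.5 Many excursions

For large $L$, every constrained solution is interior at every site. Otherwise, take counterexamples with $L\to\infty$ and shift an offending site to the origin. A subsequence converges pointwise, together with its set of marks. Since $\sum\gamma_j<\infty$, the limit is a constrained solution. It has at most one mark and takes an endpoint value, which we have just excluded.

For $l\ge L$, take the marks $l\mathbb Z$. Brouwer's theorem gives an $l$-periodic fixed point of (13), and all its $R_n$ vanish. Its minimal period is $l$, because $v_n\le-1.5$ at exactly one site per period. This proves the following.

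**Theorem 2.** *For the fractional and fractional difference logistic maps with $0<\alpha<1$ and $K\ge K_H$, Eq. (2) has a real solution of every sufficiently large minimal period.*

As $\alpha\to1$, $K_H\to3.7$. For comparison, the ordinary logistic map has no odd period greater than one below its band-merging point $3.6785\ldots$

## 6 Period 4 cycles and bifurcations

We now compare $K_H$ with the cascade of the difference map, for $0<\alpha\le1/3$ and $1<K\le K_H$. In this range $4a^2<4$, $w_2\le1/9$, $w_3<0.062$ and $w_4\le w_2/2$.

### 6.1 The solutions of period 4

We have $F(-1)=-2^\alpha$ and $F(i)=iA-B$, where
$$A=2^{\alpha/2}\cos\frac{\pi\alpha}4=1+w_2-w_4+\cdots,\qquad B=2^{\alpha/2}\sin\frac{\pi\alpha}4=w_1-w_3+\cdots.$$
Put
$$\sigma_0=2^\alpha-B=1-(w_2-w_3)+(w_3-w_4)-(w_6-w_7)+(w_7-w_8)-\cdots.$$
The alternating series estimate gives
$$1+w_2/2\le A\le1+w_2,\qquad1-\alpha/6\le\sigma_0\le1. \tag{20}$$

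Write a real solution of minimal period 4 as $p_n=m+(-1)^nd+e_n$, where $e_{n+2}=-e_n$ and $e\ne0$. After a shift we may assume $d\ge0$. With $\sigma=2m-B$, the Fourier components of Eq. (5) are
$$Ae_1=-(\sigma+2d)e_0,\qquad Ae_0=(\sigma-2d)e_1,$$
$$e_1^2-e_0^2=2d(\sigma-\sigma_0),\qquad a^2=m^2+d^2+\tfrac12(e_0^2+e_1^2).$$
They imply $\sigma\ne0$, $4d^2=\sigma^2+A^2$, and
$$e_0^2=(2d-\sigma)r,\qquad e_1^2=(2d+\sigma)r,\qquad r=d(\sigma-\sigma_0)/\sigma>0,$$
$$4a^2=(\sigma+B)^2+\sigma^2+A^2+8dr. \tag{21}$$

If $\sigma<0$, then $4a^2\ge(\sigma^2+A^2)(3+2\sigma_0/|\sigma|)>6$, which is outside our range. So $\sigma>\sigma_0$. The endpoint $\sigma=\sigma_0$ gives the second bifurcation point, found earlier in [6]:
$$(K_2-1)^2=2\cdot4^\alpha+2^\alpha-2^{1+3\alpha/2}\sin(\pi\alpha/4).$$

Let $\Delta(\alpha)=(K_H-1)^2-(K_2-1)^2$. On $[0,1/3]$, termwise estimates give
$$2^{-3\alpha/2}\Delta'(\alpha)\ge2.57-3.12-0.70+1.57>0.$$
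Direct substitution gives $\Delta(1/8)<-0.001$ and $\Delta(1/3)<0.232$. In particular, $K_H<K_2$ for $\alpha\le1/8$.

By Eq. (20), $\sigma_0(\sigma_0+2^\alpha)\ge(1-\alpha/6)(2+\alpha/2)\ge2$. Eq. (21) therefore gives
$$0.232>4a^2-(K_2-1)^2=r\Big[8d+\frac{2\sigma(\sigma+2^\alpha)}d\Big]\ge8\sqrt2\,r.$$
Since $\sigma-\sigma_0=\sigma r/d\le2r$, we obtain
$$r<0.0206,\quad0.94<\sigma<1.042,\quad2d+\sigma<2.566,\quad2d-\sigma<0.52. \tag{22}$$

### 6.2 The third bifurcation

Suppose that real solutions $\tilde p$ of minimal period 8 accumulate at $p$. The normalized differences $\tilde p_n-\tilde p_{n+4}$ then accumulate at a null vector of $F(S)+2\operatorname{diag}p$ in the space where $S^4=-1$. We show that there is no such vector.

On this space $F(S)=c_0S-c_1-c_2S^{-1}-c_3S^{-2}$, where
$$c_0=1+w_4-w_8+\cdots,\qquad c_k=w_k-w_{k+4}+\cdots\quad(k=1,2,3).$$
Thus $1\le c_0<1.056$, $0\le c_3\le c_2\le w_2$ and $c_3\le w_3$. By convexity, the number
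$$\tau=c_1-B=\sum_{j\ge0}(w_{8j+3}-2w_{8j+5}+w_{8j+7})$$
lies in $[0,w_3]$.

With $P_n=2p_n-c_1$, expansion in the diagonal entries gives the determinant
$$\begin{aligned}D={}&P_0P_1P_2P_3+c_0c_2(P_0+P_2)(P_1+P_3)+c_3^2(P_0P_2+P_1P_3)\\&-c_3(c_0^2-c_2^2)\sum_nP_n+\big[(c_0^2+c_2^2)^2+c_3^4-4c_0c_2c_3^2\big].\end{aligned}$$

Put $Y_\pm=2d\pm(\sigma-\tau)$, so that $P_{0,2}=Y_+\pm2e_0$ and $P_{1,3}=-Y_-\pm2e_1$. Put also
$$Y=Y_+Y_-=A^2+\tau(2\sigma-\tau)\ge1+w_2.$$
By Eq. (22), $P_0P_2>4$ and $P_1P_3>-1$, so the third term of $D$ is nonnegative. The square bracket is at least $c_0^4$. Hence
$$D\ge Y(Y-4c_0c_2)+c_0^2(c_0^2-4c_3\sigma)-4(e_1^2Y_+^2+e_0^2Y_-^2).$$
The three parts satisfy
$$\begin{aligned}Y(Y-4c_0c_2)&\ge(1+w_2)(1-3.224w_2)>0.71,\\ c_0^2(c_0^2-4c_3\sigma)&\ge1-4(0.062)(1.042)>0.74,\\ 4(e_1^2Y_+^2+e_0^2Y_-^2)&\le0.0824\,(2.566^3+0.52\cdot0.59^2)<1.41.\end{aligned}$$
So $D>0.04$, and no 8-cycle branches from a 4-cycle for $1<K\le K_H$. Combining this with Theorem 2, we obtain the following.

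**Theorem 3.** *For the fractional difference logistic map, $K_H<K_3$ when $0<\alpha\le1/3$, and $K_H<K_2$ when $0<\alpha\le1/8$. For $0<\alpha\le1/3$ and every $K\in[K_H,K_3)$, Eq. (2) has real solutions of minimal period $2^n$ for all large $n$, although $K<K_n$. The real-solution conjecture of [1] is therefore false at each of these orders.*

## 7 Coexisting sinks in the logistic family

For small $\alpha$, cycles outside the cascade can also attract. In the variables of Eq. (6), $f_c(y)=\mu-y^2$ with $\mu=a^2+c$. Thus any cycle of the quadratic family is self-consistent at
$$a^2=\mu-\bar p(\mu),\qquad\text{and}\qquad\frac{d(a^2)}{d\mu}=1-\chi. \tag{23}$$

We construct superstable cycles with $\chi<0$ for which the values (23) are dense in an interval. The accumulation of superstable parameters at a parameter with preperiodic critical point is classical (see, e.g., [14]). Here we must also control the mean and the sign of $\chi$.

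### 7.1 Two families of superstable cycles

Let $q_j(\mu)$ be the $j$-th iterate of $0$, and let $\beta_\pm(y)=\pm\sqrt{\mu-y}$. Let $a_*=0.8392\ldots$ be the real root of $a^3+2a^2=2$, and put $\mu_*=a_*+a_*^2=1.5436\ldots$

For $\mu$ near a base value $\mu_0$, we build a backward orbit $z_0=0,z_1,\dots,z_J$ in two blocks. The second block approaches a repelling fixed point $P(\mu)$.

| | $\mu_0$ | First block | Second block | $P(\mu_0)$ | $k$ |
|---|---|---|---|---|---|
| I | $2$ | $\beta_+$, $M$ times | $\beta_-$, $N$ times | $-2$ | 2 |
| II | $\mu_*$ | $\beta_+$ then $\beta_-$, $M$ times | $\beta_+$, $N$ times | $a_*$ | 3 |

In both cases $q_k(\mu_0)=P(\mu_0)$. The derivative $(q_k-P)'(\mu_0)$ is negative: it equals $-8/3$ in case I and $1+2a_*(1-2\mu_*)-1/(1+2a_*)$ in case II.

For $\mu$ near $\mu_0$, the formulas for $\beta_\pm$ give the following bounds for $j\ge1$.

- In case I, $|z_j|\ge0.75$.
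- In case II, the first block alternates between $[1.24,1.455]$ and $[-0.56,-0.29]$. The second block lies in $[0.29,1.455]$.

In both cases $4|z_jz_{j+1}|=4|z_j|\sqrt{\mu-z_j}\ge1.25$, so two backward steps contract uniformly. The first block therefore approaches exponentially the positive fixed point in case I, and the 2-cycle, whose mean is $1/2$, in case II.

The recursion $z_j'=(1-z_{j-1}')/(2z_j)$ shows that the derivatives $z_j'$ are uniformly bounded. It also shows that $z_J\to P$ in $C^1$ as $N\to\infty$, uniformly in $M$. Hence $q_k(\mu)=z_J(\mu)$ has a root that tends to $\mu_0$. At this root, $0$ has minimal period $l=k+J$.

Let $M,N\to\infty$, with the first block occupying a limiting fraction $\theta\in(0,1)$ of the period. Then
$$\mu-\bar p\to\begin{cases}4-3\theta&\text{in case I},\\ \mu_*-\theta/2-(1-\theta)a_*&\text{in case II}.\end{cases} \tag{24}$$
Since $\mu_*-1/2>1$, these limits cover $(a_*^2,4)$.

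### 7.2 The sign of $\chi$

At a superstable parameter, $p_j'=q_j'$ for $1\le j\le l$. The differences $d_j=q_{l-j}'-z_j'$ satisfy $d_{j-1}=-2z_jd_j$. With $t_j=\prod_{i=1}^j(-2z_i)^{-1}$, this gives
$$l\chi=O(l)+\frac{d_J}{t_J}\sum_{j=0}^Jt_j. \tag{25}$$
Here $d_J$ tends to a nonzero limit, and $|t_J|^{-1}$ grows exponentially in $l$.

The sum in Eq. (25) is bounded away from zero. In case I, the terms of the first block alternate in sign and decrease in modulus, so their partial sums are at least $1/3$.

In case II, group the first block into pairs $t_{2i}+t_{2i+1}=t_{2i}[1-1/(2z_{2i+1})]$. The brackets lie in $[0.59,0.66]$, while the $t_{2i}$ alternate in sign and shrink by a factor of at least $1.7$. The partial sums of these pairs are therefore at least $0.59-0.66/1.7>0.2$.

In both cases the remaining terms contribute $o(1)$ as $M\to\infty$. Hence $|\chi|\to\infty$.

Now replace $(M,N)$ by $(M+1,N-1)$ in case I, or by $(M+1,N-2)$ in case II. This preserves $l$ and the limit (24), and it reverses the sign of $t_J$. So we can arrange $\chi<0$ for every large $l$.

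### 7.3 Overlapping windows

Fix an infinite set $\mathcal L$ of positive integers. By Eq. (23), each cycle just constructed continues over an open interval of values of $a^2$, with $|\Lambda|<1$ and $\chi<1$.

For each $n$, the intervals belonging to periods in $\mathcal L$ greater than $n$ have an open dense union in $[a_*^2,4]$, by Eq. (24). By Baire's theorem, a residual set of values of $a^2$ has such cycles of infinitely many periods.

It remains to check the basin condition of Theorem 1. The basin of an attracting cycle of a real quadratic map is dense in the interval of bounded orbits [15]. Within each of the countably many windows, the pairs $(\mu,y)$ attracted to the cycle thus form an open dense subset of the corresponding strip.

Apply the Kuratowski–Ulam theorem in the coordinates $(\mu-y,y)$. For a residual set of values of $a^2$, and for all windows at once, these pairs are dense on the part of the line $\mu=a^2+y$ inside the strip. The mean $c$ is interior to the interval of bounded orbits, so admissible initial points exist arbitrarily near $c$. Theorem 1(b) now gives the following.

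**Theorem 4.** *Let $K_*=1+2a_*=2.6785\ldots$, and let $\mathcal L$ be an infinite set of positive integers. There is a residual set of $K\in[K_*,5]$ with the following property. For every $N$ there is $\alpha_N(K)>0$ such that, for all $0<\alpha<\alpha_N(K)$, the fractional difference logistic map has at least $N$ asymptotic cycles with distinct minimal periods in $\mathcal L$. Each of them attracts an open interval of initial conditions.*

As $\alpha\to0$, $K_2\to1+\sqrt3>K_*$. Taking $\mathcal L$ to be the powers of two shows that the conjecture fails even if only attracting cycles are counted. The theorem also shows that dependence on the initial condition can persist for infinite time.

## 8 Chaotic trajectories

The construction of Section 5 also produces trajectories of the initial-value problem (1), for both kernels and $K\ge K_H$. For $n\ge0$, replace $\eta_n$ in Eq. (12) by
$$\eta_n=\sum_{j=1}^n\gamma_jv_{n-j}^2+\vartheta\sum_{j>n}\gamma_j,$$
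where $\vartheta$ is an additional unknown.

Suppose that $v$ is bounded, $R_n=0$ for $n\ge0$, and $\vartheta=-(1+\rho)\xi_0$. The series $V=\sum v_n\zeta^{-n}$ and $V_2=\sum v_n^2\zeta^{-n}$ then satisfy
$$V=-\frac{\vartheta\zeta}{\zeta-1}[Q(1)-Q(\zeta)]-Q(\zeta)V_2.$$
Letting $\zeta\to\infty$ gives $\vartheta=-2a\kappa v_0$. Multiplying by $F+2a$ gives
$$F\cdot\Big(V-\frac{v_0\zeta}{\zeta-1}\Big)=-2aV-\frac{V_2}\kappa.$$
This is Eq. (1) for $y_n=a+v_n/\kappa$.

Take marks in $[L,\infty)$ with gaps at least $L$. Add to (13) the rule that sends $\vartheta$ to the point of $[-\varepsilon,\varepsilon]$ nearest to $-(1+\rho)\xi_0$. The Schauder–Tychonoff theorem, in the product topology, gives a fixed point.

The compactness argument of Section 5.5 applies as $\varepsilon\to0$ and $L\to\infty$. The only new limit is a half-line with no marks and $\vartheta=0$. There the argument of Section 5.3 gives $M\le1.118M^2$, so $v=0$. We can therefore fix $\varepsilon<1/4$ so that all $R_n$ vanish for large $L$.

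Suppose that $|\vartheta|=\varepsilon$ along a sequence $L\to\infty$. The limit has no marks and satisfies $(1+\rho)|\xi_0|\ge\varepsilon$. With $M=\sup|v_n|\le0.41$, the equations $R_n=0$ give $|\xi_n|\le M^2/(\rho-1)$. Hence
$$M\le M^2/0.7+0.218(M^2+\varepsilon),$$
so $M\le\varepsilon$. But then $(1+\rho)|\xi_0|<4\varepsilon^2<\varepsilon$, a contradiction. Thus $\vartheta=-(1+\rho)\xi_0$ for large $L$, which proves the following.

**Theorem 5.** *For either logistic family with $0<\alpha<1$ and $K\ge K_H$, there is $L$ with the following property. For every set $\mathcal M$ of integers $\ge L$ with gaps at least $L$, some bounded trajectory of Eq. (1) satisfies $\kappa(y_n-a)\le-1.5$ for $n\in\mathcal M+2$, and $\kappa(y_n-a)\ge-0.85$ for all other $n$.*

In particular, uncountably many bounded trajectories are not asymptotically periodic, and the number of distinguishable segments of length $n$ grows exponentially. By Theorem 3, for the difference map with $\alpha\le1/8$ this happens before the second period doubling.

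## 9 Conclusion

The cycle equations of [1] have many more real solutions than the period-doubling picture suggests. Both logistic families have solutions of all large periods, and chaotic trajectories, from the explicit threshold (9) onward. For difference maps of order at most $1/3$, this threshold lies below the third period doubling. At small orders, the numbers $\Lambda$ and $\chi$ identify the sinks, and there is no bound on how many can coexist.

Several questions remain open. We have not settled the real-solution conjecture for $\alpha>1/3$, or for the kernel $n^{\alpha-1}$. By Theorem 2, it fails at any order for which some $K_n$ exceeds $K_H$. We have not shown that the particular cycles of Theorem 2 are limits of trajectories, and the bounds $\alpha_N(K)$ in Theorem 4 are not explicit. The separate conjecture of [1] on the Feigenbaum ratio is not affected by our results.

## References

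1. M. Edelman, Cycles in asymptotically stable and chaotic fractional maps, Nonlinear Dyn. 104, 2829–2841 (2021); arXiv:2010.12924.
2. M. Edelman, A. B. Helman, Asymptotic cycles in fractional maps of arbitrary positive orders, Fract. Calc. Appl. Anal. (2022); arXiv:2111.12777.
3. M. Edelman, Asymptotic cycles in fractional generalizations of multidimensional maps, Fract. Calc. Appl. Anal. (2025); arXiv:2408.00134.
4. M. Edelman, A. B. Helman, R. Smidtaite, Bifurcations and transition to chaos in generalized fractional maps of the orders $0<\alpha<1$, Chaos 33, 063123 (2023).
5. M. Edelman, Asymptotically periodic and bifurcation points in fractional difference maps, arXiv:2412.20877.
6. S. Bhalekar, P. M. Gade, Fractional order periodic maps: stability analysis and application to the periodic-2 limit cycles in the nonlinear systems, arXiv:2304.08208.
7. D. Singer, Stable orbits and bifurcation of maps of the interval, SIAM J. Appl. Math. 35, 260–267 (1978).
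8. M.-F. Danca, Fractional order logistic map: numerical approach, arXiv:2111.02777.
9. S. Bhalekar, J. Chevala, P. M. Gade, Dynamical analysis of fractional order generalized logistic map, arXiv:2409.07174.
10. M. Edelman, Caputo standard $\alpha$-family of maps: fractional difference vs. fractional, Chaos 24, 023137 (2014).
11. N. I. Akhiezer, *The Classical Moment Problem*, Oliver & Boyd (1965), Ch. 3.
12. W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58, 13–30 (1963).
13. F. R. Marotto, Snap-back repellers imply chaos in $\mathbb R^n$, J. Math. Anal. Appl. 63, 199–223 (1978).
14. J.-P. Eckmann, H. Epstein, Scaling of Mandelbrot sets generated by critical point preperiodicity, Commun. Math. Phys. 101, 283–289 (1985).
15. P. Collet, J.-P. Eckmann, *Iterated Maps on the Interval as Dynamical Systems*, Birkhäuser (1980), Sec. II.5.
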